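\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tc}{{\rm TC}}
\newcommand{\std}{{\rm STD}}
\newcommand{\ch}{{\rm Ch}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\LARGE On embeddings of transportation cost spaces into $\ell_1$ that do not come from trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic embedding of a finite metric space into dominating trees gives an embedding of its transportation cost space into $\ell_1$ with no larger distortion. Gartland, Ostrovskii, Rabani and Young (2026) asked whether any method can give distortion of a lower order. We answer this question affirmatively. For each $r\ge2$ we construct a finite metric space $M_r$ such that: (1) Its transportation cost space embeds linearly into $\ell_1$ with distortion $O(r)$. (2) Every stochastic embedding of $M_r$ into dominating trees has distortion at least $r^2/9$, and the Banach-Mazur distance from its transportation cost space to $\ell_1^{|M_r|-1}$ is at least $r^2/72$.
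\end{abstract}

\section{Introduction}

\subsection{Definitions}

A {\it transportation problem} on a finite metric space $(M,d)$ is a function $f:M\to\mathbb{R}$ whose values add up to zero. Points with $f>0$ are its sources, and points with $f<0$ are its sinks. A {\it transportation plan} for $f$ is an expansion $f=\sum_i a_i(\1_{x_i}-\1_{y_i})$ with $a_i\ge0$, and its {\it cost} is $\sum_i a_id(x_i,y_i)$. The least cost of a plan is a norm, written $\|f\|_\tc$. The resulting normed space is the {\it transportation cost space} $\tc(M)$, also called the Lipschitz-free space of $M$. The metric that this norm induces on probability measures is the earth mover distance.

We write $f(A)=\sum_{x\in A}f(x)$ and $\langle g,f\rangle=\sum_xg(x)f(x)$. By Kantorovich duality, $\|f\|_\tc$ is the maximum of $\langle g,f\rangle$ over $1$-Lipschitz functions $g$.

The least distortion of an embedding of $\tc(M)$ into $L_1$ is denoted by $c_1(\tc(M))$. A {\it dominating tree metric} on $M$ is a metric $d_T\ge d$ such that $(M,d_T)$ is isometric to a subset of a weighted tree. The {\it stochastic tree distortion} $\std(M)$ is the infimum of the numbers $s$ for which some random dominating tree metric satisfies $\E\, d_T(x,y)\le s\,d(x,y)$ for all $x,y\in M$. This notion is due to Bartal \cite{Bar96}. The Banach-Mazur distance is denoted by $d_{\rm BM}$.

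\subsection{Motivation and statement of results}

Charikar \cite{Cha02} and Indyk and Thaper \cite{IT03} observed that
\begin{equation}\label{E:Char}
c_1(\tc(M))\le\std(M),
\end{equation}
and Fakcharoenphol, Rao and Talwar \cite{FRT04} proved that $\std(M)=O(\log|M|)$. Two lines of work suggest that \eqref{E:Char} might be reversible up to a constant.

(1) Both sides have order $\log|M|$ for expanders, for Hamming cubes \cite{KN06}, for planar grids and for diamond and Laakso graphs (\cite{GO26}, improving on \cite{NS07,BGS23}), and for grids of every higher dimension \cite{GORY26}.

(2) Recent examples of infinite metric spaces whose transportation cost spaces embed into $L_1$ also embed stochastically into trees. They include hyperbolic groups and snowflakes of compact spaces of finite Nagata dimension \cite{Gar24}, and some spaces of infinite Nagata dimension \cite{AM26}.

Gartland, Ostrovskii, Rabani and Young \cite[Section 1.2]{GORY26} state it as an important open question whether $c_1(\tc(M))$ can be of lower order than $\std(M)$. To our knowledge, no family with an unbounded ratio of these quantities has been known. There is a parallel comparison of $c_1(\tc(M))$ with the distance $d_{\rm BM}(\tc(M),\ell_1^{|M|-1})$ studied in \cite{DKO20}. Whether these two behave differently was considered for the planar torus in \cite{NS07}.
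\medskip

We show that both gaps can be quadratic. In Section \ref{S:Constr} we construct finite metric spaces $M_r$, $r\ge2$, with the following properties.

1) There is an absolute constant $C$ such that $c_1(\tc(M_r))\le Cr$, and the embedding is linear (Theorem \ref{T:Upper}).

2) $\std(M_r)\ge r^2/9$ and $d_{\rm BM}(\tc(M_r),\ell_1^{|M_r|-1})\ge r^2/72$ (Theorems \ref{T:Trees} and \ref{T:BM}).

In particular,
\[
\std(M_r)\to\infty\qquad\hbox{and}\qquad c_1(\tc(M_r))\le 3C\sqrt{\std(M_r)}.
\]

In the work of Ostrovska and Ostrovskii \cite{OO19}, the $\ell_1$-structure of $\tc(M)$ is governed by whether a transportation plan can be made cheaper by rematching sources and sinks along an alternating cycle. Alternating configurations also appear in our construction. We first fix a map into $\ell_1$. We then show that if the map cannot tell a set of sources from a set of sinks, the two sets contain a long alternating configuration. Finally, we add shortcuts to the metric so that every such configuration contains a cheap source-sink pair. The quotient description of $\tc(M)$ from \cite{OO19} is used in Theorem \ref{T:BM}.

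The space $M_r$ is a subset of a finite group, and the map records the sums $f(A)$ over certain cosets $A$. In an embedding that comes from trees, the corresponding sets have small diameter. Our cosets do not, and they separate sources from sinks only jointly, much as the rows of an expander matrix do for sparse vectors \cite{BGI+08}. Section \ref{S:Groups} provides the groups.

\section{Coset complexes and simplicial vertices}\label{S:Groups}

Simplices are identified with their vertex sets, and the empty set counts as a simplex. Adjacency, paths and distances in a simplicial complex $Y$ refer to its $1$-skeleton. The vertices of a path are distinct. The link of a simplex $\tau$, as well as its vertex set, is denoted by $Y_\tau$. The complex is {\it flag} if every set of pairwise adjacent vertices is a simplex. In this case links are induced subcomplexes. It is {\it $7$-large} if it is flag and has no induced cycle of length $4$, $5$ or $6$.

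For a simplex $\sigma$, let $B_n=B_n(\sigma,Y)$ be the set of vertices at distance at most $n$ from $\sigma$, and let $S_n=B_n\setminus B_{n-1}$. These sets are empty if $\sigma=\emptyset$. For $n\ge1$ and $\tau\subset S_n$, let $\pi(\tau)$ be the set of vertices of $B_{n-1}$ adjacent to all vertices of $\tau$. We say that $Y$ has {\it property $\Pi(L)$} if $\pi(\tau)$ is a nonempty simplex whenever $\sigma$ is a nonempty simplex, $1\le n\le L$, and $\tau\subset S_n$ is a nonempty simplex.

We use the following result of Januszkiewicz and \'Swi\c{a}tkowski \cite[Proposition 1.4 and Section 7]{JS06}. Its second assertion is their Projection Lemma for balls about a simplex; see also \cite{Pry18}.

\begin{theorem}[\cite{JS06}]\label{T:JS}
Let $Y$ be a connected, simply connected, locally finite and finite-dimensional simplicial complex in which the link of every nonempty simplex is $7$-large. Then $Y$ is $7$-large and has property $\Pi(L)$ for every $L$.
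\end{theorem}

The next lemma is known for the complexes of Theorem \ref{T:JS}, see \cite{JS06,Osa08}. We need a local version.

\begin{lemma}\label{L:Proj}
Let $Y$ be $7$-large with property $\Pi(L)$, let $\sigma$ be a nonempty simplex, and let $1\le n\le L$.
\begin{enumerate}[{\rm (a)}]
\item If $\tau\subset S_n$ is a nonempty simplex, then $B_n\cap Y_\tau=B_1(\pi(\tau),Y_\tau)$.
\item If $v,v'\in S_n$ are adjacent, then one of $\pi(v)$, $\pi(v')$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion $\supset$ is clear. Let $u\in B_n\cap Y_\tau$. If $u\in B_{n-1}$, then $u\in\pi(\tau)$. Otherwise $u$ is adjacent to the vertices of the nonempty set $\pi(\tau\cup\{u\})\subset\pi(\tau)$.

(b) Suppose that $a\in\pi(v)\setminus\pi(v')$ and $a'\in\pi(v')\setminus\pi(v)$. There are no induced $4$-cycles, so $a$ and $a'$ are not adjacent. In particular $n\ge2$. Choose $c\in\pi(\{v,v'\})$. It is adjacent to $a$ and to $a'$, and all three vertices lie in $S_{n-1}$. Choose $b\in\pi(\{a,c\})$ and $b'\in\pi(\{a',c\})$. Both lie in the simplex $\pi(c)$. Hence $a$ and $a'$ are joined by a path of length at most $3$ with inner vertices in $B_{n-2}$. A shortest such path, together with $v$ and $v'$, is an induced cycle of length $5$ or $6$, a contradiction.
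\end{proof}

Fix $D\ge2$ and put $[D]=\{1,\dots,D\}$. Let $F$ be the free product of $D$ groups of order two, with generators $s_1,\dots,s_D$. For $J\subset[D]$, let $F_J$ be the subgroup generated by $\{s_j\}_{j\in J}$, and let $\rho_J:F\to F_J$ be the homomorphism that fixes these generators and kills the others.

A quotient $H$ of $F_J$ is {\it retractive} if $s_j\ne1$ in $H$ for $j\in J$ and each $\rho_I$, $I\subset J$, descends to $H$. Write $H_I$ for the image of $F_I$. Then $H_I\cap H_{I'}=H_{I\cap I'}$, because an element $g$ of the intersection satisfies $g=\rho_I(g)\in\rho_I(H_{I'})$.

The {\it coset complex} $X(H)$ has as vertices the pairs $(j,gH_{J\setminus\{j\}})$, and $j\in J$ is the {\it color} of such a vertex. The {\it chamber} of $g\in H$ is $\{(j,gH_{J\setminus\{j\}}):j\in J\}$, and the simplices are the subsets of chambers. By the intersection formula, the chambers of $g$ and $h$ have the same vertices in all colors outside $I$ if and only if $g^{-1}h\in H_I$. We may therefore identify elements with their chambers. It also follows that if $\kappa$ is the face of $g$ with color set $J\setminus I$, then $h\mapsto gh$ induces an isomorphism
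\begin{equation}\label{E:Link}
X(H_I)\cong X(H)_\kappa .
\end{equation}

\begin{proposition}\label{P:Group}
Let $F$ act on the right on a finite set $\Omega$, and let $\ell:\mathbb{N}\to\{2,3,\dots\}$ be any function. There is a finite retractive quotient $\Gamma$ of $F$ such that, with
\[n_k=\max_{|J|=k}|\Gamma_J|,\qquad \ell_k=\ell(n_{k-1}),\]
the following hold:
\begin{enumerate}[{\rm (i)}]
\item The action on $\Omega$ factors through $\Gamma$.
\item All complexes $X(\Gamma_J)$ are $7$-large.
\item If $|J|=k\ge2$, then $X(\Gamma_J)$ has property $\Pi(\ell_k+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a set $B$ of vertices of a complex $X(H)$, let $\ch(B)$ be the set of chambers contained in $B$. The group $F_J$ acts on $\ch(B)$ {\it by reflections}: $s_j$ sends $g$ to $gs_j$ if $gs_j\in\ch(B)$, and fixes $g$ otherwise. This action depends only on the colored complex induced on $B$.

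By induction on $|J|$ we define normal subgroups $N_J$ of finite index in $F_J$, acting trivially on $\Omega$, such that the groups $\Gamma_J=F_J/N_J$ satisfy (ii), (iii) and
\begin{enumerate}[(A)]
\item $\rho_I(N_J)\subset N_I\subset N_J$ for all $I\subset J$;
\item $N_J$ acts trivially on $\ch(B_1(\sigma,X(\Gamma_J)))$ for every nonempty simplex $\sigma$.
\end{enumerate}
For $|J|\le1$ let $N_J$ be trivial. By (A), each $\Gamma_J$ is retractive and $N_J\cap F_I=N_I$. So the notation is consistent, and $\Gamma=\Gamma_{[D]}$ will be the required group. Let now $|J|=k\ge2$.
\medskip

{\bf Step 1.} Let $\widetilde N$ be the normal closure in $F_J$ of the groups $N_I$, $I\subsetneq J$, and put $\widetilde\Gamma=F_J/\widetilde N$. For proper subsets $I,I'$ of $J$ we have $\rho_I(N_{I'})=\rho_{I\cap I'}(N_{I'})\subset N_I$. Hence $\rho_I(\widetilde N)\subset N_I$. It follows that $\widetilde\Gamma$ is retractive and $\widetilde\Gamma_I=\Gamma_I$ for $I\subsetneq J$. The complex $\widetilde X=X(\widetilde\Gamma)$ is connected and locally finite. By \eqref{E:Link}, links of its nonempty simplices are $7$-large.

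It is also simply connected. Indeed, let $Y\to\widetilde X$ be a connected covering. For a chamber $y$ of $Y$ and $j\in J$, exactly one other chamber $ys_j$ differs from $y$ only in color $j$. This defines an action of $F_J$. The $F_{J\setminus\{j\}}$-orbit of $y$ consists of all chambers through the vertex of $y$ of color $j$, and it is mapped bijectively onto a coset of $\Gamma_{J\setminus\{j\}}$. So the action factors through $\widetilde\Gamma$, and it is transitive because $Y$ is connected. An equivariant map from a transitive $\widetilde\Gamma$-set onto $\widetilde\Gamma$ is bijective, so the covering is trivial. Thus Theorem \ref{T:JS} applies to $\widetilde X$.
\medskip

{\bf Step 2.} We claim that $\widetilde N$ acts trivially on $\ch(B_n)$, where $B_n=B_n(\sigma,\widetilde X)$, $\sigma\ne\emptyset$ and $n\ge1$. Let $g\in\ch(B_n)$, let $I\subsetneq J$, and let $\kappa$ be the face of $g$ with color set $J\setminus I$. Under \eqref{E:Link}, the action of $F_I$ on the chambers of $\ch(B_n)$ containing $\kappa$ becomes its action by reflections on $\ch(B_n\cap\widetilde X_\kappa)$. If $\kappa$ meets $B_{n-1}$, then $\widetilde X_\kappa\subset B_n$ and this is the regular action on $\Gamma_I$. Otherwise $B_n\cap\widetilde X_\kappa=B_1(\pi(\kappa),\widetilde X_\kappa)$ by Lemma \ref{L:Proj}(a), and (B) applies. In both cases $N_I$ fixes $g$, which proves the claim.
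\medskip

{\bf Step 3.} Put $L=\ell_k+1\ge3$. This number depends only on groups already constructed. Only finitely many elements of $\widetilde\Gamma$, acting by left translation, move some vertex of the identity chamber by at most $2L+2$. Let $q\ge1$ bound their word lengths. Define $N_J$ to be the set of elements of $F_J$ that
\begin{itemize}
\item act trivially on $\Omega$ and belong to $\rho_I^{-1}(N_I)$ for all $I\subsetneq J$, and
\item act trivially on $\ch(B_n(\sigma,\widetilde X))$ for $1\le n\le q$ and all nonempty faces $\sigma$ of the identity chamber.
\end{itemize}
This is a normal subgroup of finite index. It contains $\widetilde N$ by Step 2, and so it satisfies (A).

In the action on the ball of radius $q$ about the identity chamber, an element $g\in\widetilde\Gamma$ of length at most $q$ sends this chamber to $g$. So no nontrivial element of $N_J/\widetilde N$ has length at most $q$. By normality, each nontrivial element of $N_J/\widetilde N$ moves every vertex of $\widetilde X$ by more than $2L+2$.

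The complex $X(\Gamma_J)$ is the quotient of $\widetilde X$ by $N_J/\widetilde N$. The quotient map $p$ sends $B=B_L(\sigma,\widetilde X)$ onto $B_L(p(\sigma),X(\Gamma_J))$, since paths lift. As $B$ has diameter at most $2L+1$, the map $p$ is injective on $B$. Suppose that $u_1,\dots,u_t\in B$ and that their images form a simplex. Lift this simplex to $\{u_1,u_2',\dots,u_t'\}$. Then $u_i'$ is within distance $2L+2$ of $u_i$, so $u_i'=u_i$. Thus $p$ is an isomorphism between the colored complexes induced on the two balls. This gives (iii). It gives (ii) because every clique and every cycle of length at most $6$ lies in a ball of radius $3$. It gives (B) because every simplex of $\widetilde X$ is a left translate of a face of the identity chamber.
\end{proof}

\begin{remark}
This proof follows the construction of high-dimensional pseudomanifolds from extra-tileable simplices of groups in \cite{JS06}; see also \cite{HS08}. We include it because the radius in (iii) must be chosen after the smaller groups are known. Related constructions of finite groups from actions on tree-like sets go back to Biggs and are developed in \cite{Ott12}.
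\end{remark}

Let $X=X(\Gamma)$, and let $V$ be a set of its vertices. A neighbor that belongs to $V$ is called a {\it $V$-neighbor}. A vertex of $V$ is {\it simplicial} if its $V$-neighbors are pairwise adjacent. Dirac \cite{Dir61} proved that chordal graphs have simplicial vertices. The following substitute for his theorem is the property of $X$ that we need.

\begin{lemma}\label{L:Dirac}
Suppose that $V\ne\emptyset$ has no simplicial vertex. Then there are a simplex $\kappa$ of $X$ with $k=D-|\kappa|\ge2$ and a path with $\ell_k$ vertices in $V\cap X_\kappa$, such that all $V$-neighbors of the vertices of this path lie in $\kappa\cup X_\kappa$.
\end{lemma}

\begin{proof}
Call a triple $(\kappa,\sigma,W)$ {\it admissible} if $\kappa$ is a simplex of $X$, $\sigma$ is a simplex of $X_\kappa$, the set $W\subset(V\cap X_\kappa)\setminus B_2(\sigma,X_\kappa)$ is nonempty, and all $V$-neighbors of vertices of $W$ lie in $W\cup\kappa\cup B_2(\sigma,X_\kappa)$. The triple $(\emptyset,\emptyset,V)$ is admissible. Choose an admissible triple with $|\kappa|$ maximal. Passing to a component, we may assume that $W$ is connected. Put $Y=X_\kappa$ and $k=D-|\kappa|$.

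No vertex of $W$ is simplicial, so each has a $V$-neighbor in $Y$. Hence $Y$ has an edge, $k\ge2$, and $Y$ has property $\Pi(\ell_k+1)$. It suffices to show that $W$ contains a path with $\ell_k$ vertices. Suppose it does not, so that any two vertices of $W$ are at distance at most $\ell_k-2$ in $Y$.

If some vertex of $W$ has a neighbor in $B_2(\sigma,Y)$, put $\sigma_0=\sigma$. Otherwise $|W|\ge2$, and we let $\sigma_0$ consist of one vertex of $W$. From now on $B_n$, $S_n$ and $\pi$ are taken in $Y$ with center $\sigma_0$. Let $n$ be least with $W\subset B_n$. Then $1\le n\le\ell_k+1$, and $n\ge3$ in the first case. In both cases,
\begin{equation}\label{E:Neigh}
\hbox{all $V$-neighbors of vertices of $W$ lie in }W\cup\kappa\cup B_{n-1}.
\end{equation}

Let $\tau$ be minimal by inclusion among the simplices $\pi(v)$, $v\in W\cap S_n$, and set
\[W'=\{v\in W\cap S_n:\ \pi(v)=\tau\}\subset Y_\tau.\]
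Put $\sigma'=\pi(\tau)$ if $n\ge2$, and $\sigma'=\emptyset$ if $n=1$. Then $B_{n-1}\cap Y_\tau=B_1(\sigma',Y_\tau)$. For $n\ge2$ this is Lemma \ref{L:Proj}(a), and for $n=1$ both sides are empty because $\tau=\sigma_0$. Consequently, for $u\in S_n\cap Y_\tau$,
\begin{equation}\label{E:Two}
u\in B_2(\sigma',Y_\tau)\iff\pi(u)\ne\tau .
\end{equation}
In particular, $W'$ is disjoint from $B_2(\sigma',Y_\tau)$.

Let $u\notin\kappa$ be a $V$-neighbor of $v\in W'$. If $u\in B_{n-1}$, then $u\in\tau$. Otherwise $u\in W\cap S_n$ by \eqref{E:Neigh}. Lemma \ref{L:Proj}(b) and the minimality of $\tau$ then give $\pi(u)\supset\tau$, so $u\in W'\cup B_2(\sigma',Y_\tau)$ by \eqref{E:Two}. Since $Y_\tau=X_{\kappa\cup\tau}$, the triple $(\kappa\cup\tau,\sigma',W')$ is admissible. This contradicts the maximality of $|\kappa|$.
\end{proof}

\section{Construction of the metric spaces $M_r$}\label{S:Constr}

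The shortcuts will join points whose random labels are close. The labels lie in $Z=\{0,\dots,R\}^m$, equipped with the $\ell_\infty$-distance. We begin with a concentration inequality on $Z$ that does not depend on $m$.

\begin{lemma}\label{L:Conc}
Let $0<\eta\le1/4$, and let $\alpha,\beta$ be probability measures on $\{0,\dots,R\}$ with $\alpha_t,\beta_t\in[\eta^t/2,2\eta^t]$ for all $t$. If $P,Q\subset Z$ are at distance at least $2$, then $\alpha^{\otimes m}(P)\,\beta^{\otimes m}(Q)\le64\eta$.
\end{lemma}

\begin{proof}
For $1\le t\le R$ put
\[\gamma(t,t-1)=\alpha_t-\beta_{t+1}+\alpha_{t+2}-\cdots,\qquad
\gamma(t-1,t)=\beta_t-\alpha_{t+1}+\beta_{t+2}-\cdots,\]
where the sums stop at index $R$. Put $\gamma(0,0)=\alpha_0-\gamma(0,1)$, and $\gamma=0$ elsewhere. The terms of these alternating sums are nonincreasing in absolute value. So each sum lies between $0$ and its first term, and $\gamma$ is a probability measure with marginals $\alpha$ and $\beta$.

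The matrix $U(s,t)=\gamma(s,t)/\sqrt{\alpha_s\beta_t}$ has norm at most $1$ by the Cauchy-Schwarz inequality. It has the singular value $1$, with singular vectors $\sqrt\alpha$ and $\sqrt\beta$. Apart from $U(0,0)$, its nonzero entries lie on two diagonals and are at most $4\sqrt\eta$. Hence $U$ is within $8\sqrt\eta$ of a rank one matrix. Its second singular value, and therefore that of $U^{\otimes m}$, is at most $8\sqrt\eta$. With $a=\alpha^{\otimes m}(P)\beta^{\otimes m}(Q)$, this gives
\[0=\gamma^{\otimes m}(P\times Q)\ge a-8\sqrt{\eta a}.\qedhere\]
\end{proof}

For a graph $G$, let $d_G$ be its graph distance. An {\it $\ell$-chain} in a graph $K$ is a sequence $x_1,\dots,x_\ell$ of vertices with $d_K(x_u,x_{u+1})\le2$ in which no vertex occurs more than $D$ times.

\begin{lemma}\label{L:Label}
For all integers $D,R,\Delta\ge2$ and all $\ep>0$ there are $m$ and $\ell\ge2$ with the following property. Let $G\subset K$ be connected graphs on the same finite vertex set, and let all closed neighborhoods in $K$ have at most $\Delta$ elements. Then there are a random map $\lambda$ from the vertex set to $Z$ and a nonrandom family of subsets of $Z$, called \emph{rare}, such that:
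\begin{enumerate}[{\rm (a)}]
\item $\|\lambda(x)-\lambda(y)\|_\infty\le1$ for every edge $xy$ of $G$.
\item If $d_G(x,y)\ge R$, then $\PP(\|\lambda(x)-\lambda(y)\|_\infty<R)\le\ep$.
\item Of any two subsets of $Z$ at distance at least $2$, at least one is rare.
\item For each $x$, the probability that $x$ is the first term of an $\ell$-chain in $K$ whose image under $\lambda$ is rare is at most $\ep/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=(2\Delta^2)^{-D\Delta^{2R}}$ and $\eta=\theta^2/64$. Choose $m$ with $(1-\eta^R/2)^m\le\ep$, and then $\ell\ge2$ with $2^{|Z|-\ell}\le\ep/\Delta$. For $i\le m$ and each vertex $z$, let $\xi_{i,z}$ be independent variables with values in $\{0,\dots,R\}$ and $\PP(\xi_{i,z}\ge t)=\eta^t$ for $0\le t\le R$. Define
\[\lambda_i(x)=\max_z\big(\xi_{i,z}-d_G(x,z)\big)\in\{0,\dots,R\}.\]
Property (a) is immediate. The coordinates of $\lambda(x)$ are independent and identically distributed, and they depend only on the variables $\xi_{i,z}$ with $d_G(x,z)<R$. Balls of radius $u$ in $G$ have at most $\Delta^u$ elements. Hence, for $0\le t\le R$,
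\[\eta^t\le\PP(\lambda_i(x)\ge t)\le\sum_{u\ge0}\Delta^u\eta^{t+u}\le2\eta^t,\]
and so $\PP(\lambda_i(x)=t)\in[\eta^t/2,2\eta^t]$.

If $d_G(x,y)\ge R$, the events $\xi_{i,x}=R$ and $\lambda_i(y)=0$ are independent. They occur together with probability at least $\eta^R/2$, which gives (b).

Call $P\subset Z$ rare if $\PP(\lambda(x)\in P)\le\theta$ for every vertex $x$. Then (c) follows from Lemma \ref{L:Conc}, since $64\eta=\theta^2$.

From any $\ell$-chain one can greedily select at least $\ell/(D\Delta^{2R})$ vertices whose pairwise distances in $G$ exceed $2R$. Their labels are independent. So a fixed chain is mapped into a fixed rare set with probability at most $(2\Delta^2)^{-\ell}$. There are at most $\Delta^{2\ell}$ chains starting at $x$ and at most $2^{|Z|}$ rare sets. This gives (d).
\end{proof}

\begin{remark}
Isoperimetry in $\ell_\infty$ for product measures with rapidly decreasing weights was used in \cite{ACP08}, and the tensorization in Lemma \ref{L:Conc} is that of \cite{Wit75}. Maxima of randomly shifted distance functions appear in \cite{MPX13}. The use of random labels to control all long paths is familiar from small cancellation labellings, see \cite{Osa20}.
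\end{remark}

Now fix $r\ge2$ and set
\[D=4r,\qquad R=2r+1,\qquad \ep=\frac1{16D^{rR+1}}.\]

{\bf The group.} Call a word $w=s_{j_1}\cdots s_{j_{rR}}$ {\it rainbow} if any $r+1$ consecutive letters are distinct. For such a word let $F$ act on $\Omega_w=\{0,\dots,rR\}$ as follows: $s_j$ interchanges $u-1$ and $u$ whenever $j_u=j$, and fixes the other points. Let $\Omega$ be the disjoint union of the sets $\Omega_w$. Let $\ell(n)$ be the number $\ell$ from Lemma \ref{L:Label} for $\Delta=2^Dn$. Apply Proposition \ref{P:Group} to obtain $\Gamma$, and put $X=X(\Gamma)$.

Let $K_k$ be the graph on $\Gamma$ in which two distinct chambers are adjacent if they differ in at most $k$ colors. Equivalently, they lie in one coset of some $\Gamma_J$ with $|J|=k$. Its closed neighborhoods have at most $2^Dn_k$ elements. For every $x\in\Gamma$ and every rainbow word $w$,
\begin{equation}\label{E:Rainbow}
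d_{K_r}(x,xw)\ge R.
\end{equation}
Indeed, for $|J|=r$ the orbits of $F_J$ in $\Omega_w$ are intervals of length at most $r$. So the function $z\mapsto0\cdot x^{-1}z\in\Omega_w$ changes by at most $r$ along an edge of $K_r$. It equals $0$ at $x$ and $rR$ at $xw$.
\medskip

{\bf The shortcuts.} We define random graphs $G_r\subset\dots\subset G_D$ with $G_k\subset K_k$. Start with $G_r=K_r$. Given $G_{k-1}$, apply Lemma \ref{L:Label} to $G_{k-1}\subset K_{k-1}$ with $\Delta=2^Dn_{k-1}$, so that $\ell=\ell_k$. Denote the labelling by $\lambda^k$. Let $G_k$ consist of the edges $xy$ of $K_k$ with
\[\|\lambda^k(x)-\lambda^k(y)\|_\infty\le1.\]
By (a), $G_k$ contains $G_{k-1}$. Put $G=G_D$.

Call $x\in\Gamma$ {\it $k$-bad} if some element of its closed neighborhood in $K_r$ is the first term of an $\ell_k$-chain in $K_{k-1}$ whose image under $\lambda^k$ is rare. By (d), this has probability at most $\ep$.

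We have $d_{G_k}(x,y)\ge\|\lambda^k(x)-\lambda^k(y)\|_\infty$. By (b), a given pair at distance at least $R$ in $G_{k-1}$ remains so in $G_k$ with conditional probability at least $1-\ep$. By \eqref{E:Rainbow}, it follows that $\PP(d_G(x,xw)<R)\le D\ep$ for each $x$ and each rainbow word $w$.

Let $M=M_r$ be the set of $x\in\Gamma$ that are not $k$-bad for any $r<k\le D$ and satisfy $d_G(x,xw)\ge R$ for all rainbow words $w$. Each point is excluded with probability at most $D\ep+D^{rR+1}\ep\le1/8$. We fix an outcome with
\begin{equation}\label{E:Size}
|\Gamma\setminus M|\le|\Gamma|/8.
\end{equation}

{\bf The metric.} The edges $\{x,xs_j\}$ of $G$ are called {\it short} and are given length $1$. The other edges of $G$ are called {\it long} and are given length $r$. For $x,y\in\Gamma$, let $d(x,y)$ be the minimum of $r^2$ and the length of a shortest path from $x$ to $y$. We equip $M$ with the restriction of $d$. Then
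\begin{equation}\label{E:Compare}
d\le r\,d_G,\qquad\hbox{and}\qquad d_G(x,y)\ge R\ \Longrightarrow\ d(x,y)=r^2.
\end{equation}
To see the implication, take a path from $x$ to $y$ with $a$ short and $b$ long edges. The short edges form at most $b+1$ runs, and up to $r$ consecutive short edges can be replaced by one edge of $K_r$. Hence $2r+1\le d_G(x,y)\le a/r+2b+1$, which gives $a+rb\ge r^2$.

\section{Embedding of $\tc(M_r)$ into $\ell_1$ with distortion $O(r)$}

For $\omega\in[D]^t$, let $\mathcal P_\omega$ be the partition of $\Gamma$ in which two chambers lie in the same cell if they agree in every color occurring in $\omega$. For $f:\Gamma\to\mathbb{R}$ put
\[p_t(f)=\E_\omega\sum_{A\in\mathcal P_\omega}|f(A)|,\]
where $\omega$ is uniform on $[D]^t$. Functions on $M$ are extended by zero to $\Gamma$.

\begin{theorem}\label{T:Upper}
There is an absolute constant $C$ such that, for every $r\ge2$, the space $\tc(M_r)$ embeds linearly into $\ell_1$ with distortion at most $Cr$.
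\end{theorem}

\begin{proof} The proof has three steps.
\begin{itemize}
\item We show that two subsets of $M$ at distance greater than $3r$ can be distinguished, with probability bounded away from $1/2$, by looking at three random colors.
\item We turn this into an exact separation by a function controlled by the seminorms $p_t$.
\item We apply the separation to the level sets of a Lipschitz function.
\end{itemize}

\begin{lemma}\label{L:Order}
Let $A^+,A^-\subset M$ satisfy $d(x,y)>3r$ for all $x\in A^+$, $y\in A^-$. Then the vertices of $X$ can be linearly ordered and given signs so that the first $r$ vertices of every chamber in $A^+$ have sign $+1$, and the first $r$ vertices of every chamber in $A^-$ have sign $-1$.
\end{lemma}

\begin{proof}
By \eqref{E:Compare},
\begin{equation}\label{E:Sep}
d_G(x,y)\ge4\qquad(x\in A^+,\ y\in A^-).
\end{equation}
We list the vertices one at a time. Let $V$ be the set of vertices not yet listed, and call a chamber {\it alive} if fewer than $r$ of its vertices have been listed. If some $v\in V$ lies in no alive chamber of $A^-$, list it with sign $+1$. Otherwise, if some $v\in V$ lies in no alive chamber of $A^+$, list it with sign $-1$. A chamber is alive just before each of its first $r$ vertices is listed, so these vertices get the correct sign.

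It remains to show that the process does not get stuck. Suppose that $V\ne\emptyset$ and that every $v\in V$ lies in alive chambers $x_v\in A^+$ and $y_v\in A^-$.

If $v$ is simplicial, then $(x_v\cup y_v)\cap V$ is a clique. Since $X$ is flag, this clique lies in a chamber $z$. The chamber $z$ differs from each of $x_v,y_v$ in fewer than $r$ colors. So $d_G(x_v,y_v)\le2$, contrary to \eqref{E:Sep}.

Hence Lemma \ref{L:Dirac} provides a simplex $\kappa$, with $k=D-|\kappa|$, and a path $v_1,\dots,v_{\ell_k}$. All vertices of $x_{v_u}\cap V$ lie in $\kappa\cup X_\kappa$. Thus $\kappa\cup(x_{v_u}\cap V)$ is a clique, and it lies in a chamber $x'_u$. Define $y'_u$ in the same way. Then
\begin{equation}\label{E:Close}
d_{K_r}(x'_u,x_{v_u})\le1,\qquad d_{K_r}(y'_u,y_{v_u})\le1 .
\end{equation}
By \eqref{E:Sep}, for all $u,t$ the chambers $x'_u$ and $y'_t$ are distinct and not adjacent in $G$. They are adjacent in $K_k$, since both contain $\kappa$. As $K_r\subset G$, this forces $k>r$. By the definition of $G_k$, the sets $\{\lambda^k(x'_u)\}_u$ and $\{\lambda^k(y'_u)\}_u$ are at distance at least $2$. By Lemma \ref{L:Label}(c), one of them is rare, say the first.

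The sequence $x'_1,\dots,x'_{\ell_k}$ is an $\ell_k$-chain in $K_{k-1}$. Indeed, a chamber containing $\kappa\cup\{v_u,v_{u+1}\}$ differs from each of $x'_u,x'_{u+1}$ in at most $k-1$ colors. Also, no chamber occurs more than $D$ times, because the vertices $v_u\in x'_u$ are distinct. By \eqref{E:Close}, the point $x_{v_1}$ is $k$-bad. This is impossible, since $x_{v_1}\in M$.
\end{proof}

Fix a compactly supported $C^\infty$ function $\phi:\mathbb{R}\to[0,1]$ equal to $1$ on $[1/8,1]$ and to $0$ on $[-1,-1/8]$. Write $\phi(s)=\int\widehat\phi(\zeta)e^{i\zeta s}\,d\zeta$, where $\widehat\phi$ decreases rapidly. With $b=b(\zeta)=1+\zeta^2$, put
\[w_t=\int|\widehat\phi(\zeta)|\,e^{-b}\frac{(b+1)^t}{t!}\,d\zeta,\qquad p(f)=\sum_{t\ge0}w_t\,p_{3t}(f).\]
The weights do not depend on $r$, and
\[C_0:=\sum_{t\ge0}(1+t)w_t=e\int|\widehat\phi(\zeta)|(3+\zeta^2)\,d\zeta<\infty.\]

\begin{lemma}\label{L:Exact}
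For $A^+,A^-$ as in Lemma \ref{L:Order}, there is $h:\Gamma\to[0,1]$ with $h=1$ on $A^+$, $h=0$ on $A^-$, and $|\langle h,f\rangle|\le p(f)$ for all $f$.
\end{lemma}

\begin{proof}
For $\omega\in[D]^3$, let $a(\omega,x)$ be the sign of the earliest vertex of $x$ whose color occurs in $\omega$. The function $a(\omega,\cdot)$ is constant on the cells of $\mathcal P_\omega$. Put $\bar a(x)=\E_\omega a(\omega,x)$. A random $\omega$ misses the colors of the first $r$ vertices of $x$ with probability $(3/4)^3=27/64$. Therefore $\bar a\ge5/32$ on $A^+$ and $\bar a\le-5/32$ on $A^-$, and $h=\phi\circ\bar a$ takes the required values.

We use the standard Poisson expansion of an exponential. For independent uniform $\omega_1,\omega_2,\ldots\in[D]^3$,
\[e^{i\zeta\bar a(x)}=e^{-b}\sum_{t\ge0}\frac1{t!}\,\E\prod_{u=1}^t\big(b+i\zeta a(\omega_u,x)\big).\]
The product is constant on the cells of $\mathcal P_{(\omega_1,\dots,\omega_t)}$, and its modulus is $(b^2+\zeta^2)^{t/2}\le(b+1)^t$. Hence
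\[|\langle e^{i\zeta\bar a},f\rangle|\le e^{-b}\sum_{t\ge0}\frac{(b+1)^t}{t!}\,p_{3t}(f).\]
Integrating against $|\widehat\phi(\zeta)|$ proves the lemma.
\end{proof}

Define
\[\|f\|_*=3r\sum_{x\in\Gamma}|f(x)|+r^2p(f).\]
This norm has the form $\sum_{A\subset\Gamma}c_A|f(A)|$ with finite $c_A\ge0$, so it is induced by a linear map into $\ell_1$. We claim that
\begin{equation}\label{E:Main}
\|f\|_\tc\le\|f\|_*\le(6+2C_0)\,r\,\|f\|_\tc\qquad(f\in\tc(M)).
\end{equation}

For the second inequality, note that the ends of a short edge $xy$ differ in one color only. Hence $p_{3t}(\1_x-\1_y)\le6t/D\le2t/r$, and
\[\|\1_x-\1_y\|_*\le(6+2C_0)r.\]
For arbitrary $x,y\in\Gamma$ we have $p_{3t}(\1_x-\1_y)\le2$, and so
\[\|\1_x-\1_y\|_*\le(6+2C_0)r^2.\]
The last estimate covers the long edges and the pairs with $d(x,y)=r^2$. Summing along a shortest path for the other pairs, we get $\|\1_x-\1_y\|_*\le(6+2C_0)r\,d(x,y)$ for all $x,y$. It remains to apply this to an optimal plan for $f$.

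For the first inequality, let $g$ be $1$-Lipschitz on $M$. After adding a constant, $0\le g\le r^2$. For $u=0,\dots,r-1$, let $h_u$ be given by Lemma \ref{L:Exact} for
\[A^+=\{g>(u+3)r\},\qquad A^-=\{g\le ur\}.\]
Counting the indices $u$ with $h_u(x)=1$ and those with $h_u(x)\ne0$, we find that $g-3r\le r\sum_uh_u\le g+r$ on $M$. Therefore
\[\langle g,f\rangle\le3r\sum_x|f(x)|+r\sum_{u=0}^{r-1}|\langle h_u,f\rangle|\le\|f\|_*.\]
By duality, this completes the proof of \eqref{E:Main}.
\end{proof}

\section{Lower estimates for $\std(M_r)$ and for the Banach-Mazur distance}

Let $E$ be the set of short edges with both ends in $M$. The $D$ generators are distinct in $\Gamma$, since $\Gamma$ is retractive. So \eqref{E:Size} gives
\begin{equation}\label{E:Edges}
|E|\ge\frac{D|\Gamma|}2-\frac{D|\Gamma|}8\ge\frac32\,r|M|.
\end{equation}
Both estimates of this section come from the fact that sets of small diameter contain few edges of $E$. This is the usual obstruction to random partitions into small sets; compare \cite{Bar96,AM26}.

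\begin{lemma}\label{L:Expand}
\begin{enumerate}[{\rm (a)}]
\item A set $A\subset M$ of diameter less than $r^2$ contains at most $r|A|$ edges of $E$.
\item Let $\nu_x$, $x\in M$, be probability densities on a measure space. Suppose that, for every point $z$ of that space, the set $\{x:\nu_x(z)>0\}$ has diameter less than $r^2$. Then
\[\frac1{|E|}\sum_{xy\in E}\|\nu_x-\nu_y\|_1\ge\frac23.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $A$ contains more than $r|A|$ edges of $E$. Successively deleting vertices of degree at most $r$ leaves a nonempty subgraph with all degrees at least $r+1$. In this subgraph one can walk indefinitely, each time using a generator different from the preceding $r$ ones. So $A$ contains points $x$ and $xw$ with $w$ rainbow. They are at distance $r^2$, by the definition of $M$ and \eqref{E:Compare}.

(b) Applying (a) to the sets $\{x:\nu_x(z)>t\}$ and integrating over $t>0$, we get
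\[\sum_{xy\in E}\min\{\nu_x(z),\nu_y(z)\}\le r\sum_{x\in M}\nu_x(z).\]
Integration over $z$ and \eqref{E:Edges} yield $\sum_{xy\in E}\big(1-\frac12\|\nu_x-\nu_y\|_1\big)\le r|M|\le\frac23|E|$.
\end{proof}

\begin{theorem}\label{T:Trees}
$\std(M_r)\ge r^2/9$.
\end{theorem}

\begin{proof}
Let $d_T$ be a dominating tree metric on $M$. Regard the edges of the tree as intervals, and attach an infinite ray to the tree. Put $h=r^2/3$. For $x\in M$, let $\nu_x$ be the uniform density, with respect to length, on the initial segment of length $h$ of the ray from $x$ to infinity.

If the segments of $x$ and $y$ meet, then $d(x,y)\le d_T(x,y)\le2h<r^2$. The rays from $x$ and $y$ merge within distance $d_T(x,y)$ of both points, so $\|\nu_x-\nu_y\|_1\le2d_T(x,y)/h$. By Lemma \ref{L:Expand}(b), the average of $d_T$ over $E$ is at least $h/3=r^2/9$. This holds for every dominating tree metric, while $d=1$ on $E$. Taking expectations proves the theorem.
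\end{proof}

\begin{theorem}\label{T:BM}
Let $\mathcal A:\tc(M_r)\to\ell_1^n$ and $\mathcal B:\ell_1^n\to\tc(M_r)$ be linear operators such that $\mathcal B\mathcal A$ is the identity. Then $\|\mathcal A\|\|\mathcal B\|\ge r^2/72$. In particular, $d_{\rm BM}(\tc(M_r),\ell_1^{|M_r|-1})\ge r^2/72$.
\end{theorem}

\begin{proof}
Put $\Lambda=\|\mathcal A\|\|\mathcal B\|$ and $h=r^2/2$. Fix an orientation of the complete graph on $M$, and let $\ell_{1,d}$ be the space of functions $\Phi$ on its edges with the norm $\sum_{uv}|\Phi(uv)|d(u,v)$. By \cite[Theorem 3.1]{OO19}, $\tc(M)$ is the quotient of $\ell_{1,d}$ by the cycle space. The quotient map is $\partial\Phi=\sum_{uv}\Phi(uv)(\1_u-\1_v)$. Lifting the images of the unit vectors, we obtain $\widetilde{\mathcal B}:\ell_1^n\to\ell_{1,d}$ with $\partial\widetilde{\mathcal B}=\mathcal B$ and $\|\widetilde{\mathcal B}\|=\|\mathcal B\|$.

By \eqref{E:Edges} and Lemma \ref{L:Expand}(a), there are $o,o'\in M$ with $d(o,o')=r^2$. Put
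\[f_x=\1_x-\tfrac12(\1_o+\1_{o'}),\qquad\Phi_x=\widetilde{\mathcal B}\mathcal Af_x.\]
Then $\partial\Phi_x=f_x$, $\|\Phi_x\|\le\Lambda r^2$, and $\|\Phi_x-\Phi_y\|\le\Lambda$ for $xy\in E$. Let $\psi_x(u)=\max\{0,1-d(x,u)/h\}$. On ordered pairs of distinct points of $M$ define
\[\mu_x(u,v)=|\Phi_x(uv)|\,d(u,v)\,\psi_x(u).\]
The function $\psi_x$ vanishes at $o$ or at $o'$. Hence
\[\frac12\le\langle\psi_x^2,f_x\rangle\le\sum_{uv}|\Phi_x(uv)|\,\frac{d(u,v)}h\big(\psi_x(u)+\psi_x(v)\big)=\frac{\|\mu_x\|_1}h,\]
that is, $\|\mu_x\|_1\ge r^2/4$. For $xy\in E$ we have $|\psi_x-\psi_y|\le1/h$, and so
\[\|\mu_x-\mu_y\|_1\le2\|\Phi_x-\Phi_y\|+\frac2h\|\Phi_y\|\le6\Lambda.\]
The densities $\nu_x=\mu_x/\|\mu_x\|_1$ therefore satisfy
\[\|\nu_x-\nu_y\|_1\le\frac{2\|\mu_x-\mu_y\|_1}{\|\mu_x\|_1}\le\frac{48\Lambda}{r^2}\qquad(xy\in E).\]
If $\nu_x(u,v)>0$, then $d(x,u)<r^2/2$. Thus Lemma \ref{L:Expand}(b) applies and gives $48\Lambda/r^2\ge2/3$.
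\end{proof}

\begin{remark}
Our upper bound for $c_1(\tc(M_r))$ grows with $r$. The results above do not decide whether $\std(M)$ is bounded by some function of $c_1(\tc(M))$. They show that such a function would have to grow at least quadratically. The cardinality of $M_r$ grows very fast with $r$, and we have not tried to optimize it.
\end{remark}

\end{document}
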